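\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Lan}{\mathbb{L}j_{!}}
\newcommand{\cat}{\operatorname{cat}_1}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\title[Finite categories with the fewest objects]{Realization of finite complexes by finite categories with the fewest objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

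\begin{abstract}
We determine the least number of objects of a finite category whose classifying space is homotopy equivalent to a given finite connected CW complex $X$. It is $k+1$, where $k$ is the least dimension of a finite complex receiving a $2$-connected map from $X$. The number $k$ equals Fox's $\pi_1$-category of $X$, except that it is $2$ or $3$ when that category is $2$. This extends Fiedorowicz's conjecture on finite monoids, recently proved by Ben-Bassat, to arbitrary fundamental groups. We also solve the problem for finite direct (that is, acyclic) categories. There the least number of objects is one more than the least dimension of a finite complex homotopy equivalent to $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a finite connected CW complex, and let $k\ge 0$.
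\begin{enumerate}
\item $X$ is homotopy equivalent to the classifying space of a finite category with at most $k+1$ objects if and only if there is a $2$-connected map from $X$ to a finite CW complex of dimension at most $k$. For $k\ne2$, this holds if and only if $X$ is covered by $k+1$ open sets all of whose loops are null-homotopic in $X$.
\item $X$ is homotopy equivalent to the classifying space of a finite direct category with at most $k+1$ objects if and only if it is homotopy equivalent to a finite CW complex of dimension at most $k$.
\end{enumerate}
\end{theorem}

Every finite complex has the homotopy type of a finite poset, namely the face poset of a triangulation. If infinitely many arrows are allowed, then one object is enough for any connected complex, by a theorem of McDuff~\cite{McDuff}. The problem is to keep the category finite while using few objects. The closest earlier results are these:

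\begin{theorem}[Preceding results]\label{thm:preceding}\
\begin{enumerate}
\item \textup{(Ben-Bassat \cite{BB})} Every finite simply connected CW complex is homotopy equivalent to the classifying space of a finite monoid.
\item \textup{(Carcac\'ia-Campos \cite{CC})} Every connected CW complex $X$ is homotopy equivalent to the classifying space of an acyclic category with countably many objects. If $X$ is finite and simply connected, the hom-sets can be taken finite.
\end{enumerate}
\end{theorem}

The first statement had been conjectured by Fiedorowicz, who realized $S^2$ by a monoid with five elements~\cite{Fie}. It is the existence half of Theorem~\ref{thm:main}(1) for $k=0$. Our theorem treats every fundamental group and gives the exact number of objects. The answer turns out to be a classical invariant, the $\pi_1$-category of Fox~\cite{Fox}, apart from one exceptional value.

The second statement comes from a study of the question of how few objects an acyclic model of $X$ can have. It is also shown in \cite{CC} that, for finite simply connected $X$, the homotopy in degrees below $n$ can be captured with $n+1$ objects. Theorem~\ref{thm:main}(2) answers the question for the whole homotopy type, with no hypothesis on the fundamental group.

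Here are some consequences.

\begin{corollary}\label{cor:main}
Let $X$ be a finite connected CW complex.
\begin{enumerate}
\item $X$ is realized by a finite category with at most two objects if and only if $\pi_1X$ is free.
\item The least number of objects of a finite category realizing the torus $T^n$ is $n+1$. The same holds for $\mathbb{RP}^n$.
\item If $X$ is aspherical, the least number of objects of a finite category realizing $X$ is $d+1$, where $d$ is the least dimension of a finite $K(\pi_1X,1)$.
\end{enumerate}
\end{corollary}

The two parts of the theorem can give very different answers. For example, $S^1\times S^n$ with $n\ge2$ needs two objects in general, and $n+2$ objects if the category is to be direct. Part (3) of the corollary explains the exception $k=2$. For an aspherical complex of cohomological dimension $2$, deciding between three and four objects is the finite form of the problem of Eilenberg and Ganea~\cite{EG}.

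The constructions run as follows. For part (2), we take a one-vertex triangulation and merge all simplices of the same dimension into a single object. The simplices are joined at their first vertices, so this does not change the homotopy type.

For part (1), we use part (2) to replace the given $k$-dimensional complex by a direct category $D$ with $k+1$ objects. We then write $X$ as the homotopy colimit of a diagram of finite simply connected complexes indexed by $D$. Each of these complexes is realized by a strongly connected finite category. They are glued to one another with the help of the truncated simplex category, which is finite, contractible and strongly connected, and whose presheaves of sets can describe any complex of bounded dimension. Finally, each strong component is merged into one object. The lower bound rests on Miller's theorem~\cite{Miller}, which forces every endomorphism to be a null-homotopic loop.

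The simply connected case, Proposition~\ref{prop:simply}, is a version of Theorem~\ref{thm:preceding}(1). We include a proof because it is short once our lemmas are available. Like the proof in \cite{BB}, it proceeds by realizing mapping cones.

Section~\ref{sec:prel} fixes terminology and recalls the results that we use. Section~\ref{sec:direct} constructs the direct categories. Section~\ref{sec:cells} shows how to realize a finite complex over a classifying space by a finite presheaf, and Section~\ref{sec:three} describes three operations on finite categories. The upper and lower bounds in part (1) are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:conclusion} collects the results.

\section{Preliminaries}\label{sec:prel}

\subsection{Glossary}

\begin{itemize}
\item A category is \emph{finite} if it has finitely many arrows. We write $BC$ for the classifying space of $C$, and identify $B(C^{\op})$ with $BC$. We say that $C$ \emph{realizes} $X$ if $BC\simeq X$.
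\item A category with finitely many objects is \emph{direct}, or \emph{acyclic}, if its objects can be numbered so that every non-identity arrow strictly increases the number.
\item Two objects lie in the same \emph{strong component} if each has an arrow to the other. We regard strong components as full subcategories. A category with just one strong component is \emph{strongly connected}.
\item A \emph{base object} is an object whose only endomorphism is the identity. It is a retract of every object in its strong component.
\item $\Delta_{\le N}$ is the full subcategory of the simplex category on $[0],\dots,[N]$. It is strongly connected, and $[0]$ is both a terminal object and a base object.
\item A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at all base points. An \emph{equivalence} of spaces is a weak homotopy equivalence.
\end{itemize}

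\subsection{Presheaves and classifying spaces}

We consider presheaves of spaces on a small category $C$ up to objectwise equivalence; simplicial presheaves are a model for them. We write $\yo(c)=C(-,c)$, and $1$ for the terminal presheaf. The \emph{realization} of a presheaf $H$ is
\[
 |H|=\hocolim_{C^{\op}}H .
\]
It comes with a map to $|1|=BC$. If $H$ takes values in sets, then $|H|$ is the classifying space of the category of elements $C/H$ \cite{Thomason}. We use the following standard facts.

\begin{enumerate}
\item[(P1)] Realization preserves homotopy colimits and sends objectwise $n$-connected maps to $n$-connected maps. Each $|\yo(c)|$ is contractible. A pushout of simplicial presheaves along an injection is a homotopy pushout.
\item[(P2)] For a functor $j\colon C\to C'$, the homotopy left Kan extension $\Lan$ satisfies $\Lan\yo(c)\simeq\yo(jc)$ and $|\Lan H|\simeq|H|$. The value of $\Lan 1$ at $w$ is the homotopy colimit of the covariant functor $C'(w,j-)$.
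\item[(P3)] If $H$ sends every arrow to an equivalence, then $H(c)$ maps by an equivalence to the homotopy fibre of $|H|\to BC$ over $c$. This is the lemma preceding Theorem B in \cite{Quillen}.
\item[(P4)] If $j\colon C\to C'$ has contractible comma categories $j/w$, then $Bj$ is an equivalence \cite[Theorem A]{Quillen}. This applies when $C$ is a full subcategory and every object $w$ of $C'$ is a retract of an object $c$ of $C$, for then $j/w$ is a retract of $C/c$.
\item[(P5)] Suppose that the objects of $K$ are divided between two full subcategories $C$ and $C'$, with no arrows from $C'$ to $C$. Let $H(x,x')=K(x,x')$, a presheaf on $C\times C'^{\op}$. Then $BK$ is the homotopy pushout of $BC\leftarrow|H|\to BC'$. One sees this by cutting $BK$ along the middle fibre of its map to $B[1]$.
\end{enumerate}

\subsection{Results from homotopy theory}

\begin{enumerate}
\item[(T1)] A CW complex is homotopy equivalent to a simplicial complex of the same dimension, which can be taken finite if the CW complex is finite \cite[Theorem 2C.5]{Hatcher}.
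\item[(T2)] Let $q\ge1$, and let $A\to Z$ be a $(q-1)$-connected map of finite connected complexes. Then, up to homotopy equivalence under $A$, the space $Z$ is obtained from $A$ by attaching finitely many cells of dimension at least $q$. This is cell trading \cite[(7.3)]{Cohen}.
\item[(T3)] If $H$ is a simplicial set, every map from a sphere to its geometric realization is represented by a simplicial map from a finite subdivision of the sphere to $H$ \cite{Kan}.
\item[(T4)] If $G$ is a finite group and $X$ is a finite connected CW complex, every map $BG\to X$ is null-homotopic \cite[Theorem A]{Miller}.
\end{enumerate}

\subsection{Fox's category}

\begin{definition}
Let $X$ be a finite connected CW complex.
\begin{itemize}
\item $\kappa(X)$ is the least $k$ such that there is a $2$-connected map from $X$ to a finite CW complex of dimension at most $k$.
\item $\cat(X)$ is the least $k$ such that $X$ is covered by $k+1$ open sets all of whose loops are null-homotopic in $X$.
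\end{itemize}
\end{definition}

Both numbers are homotopy invariants. The second is Fox's invariant~\cite{Fox}, normalized to vanish on simply connected spaces. The following comparison is a variant of arguments of Eilenberg--Ganea~\cite{EG} and Schwarz~\cite{Schwarz}.

\begin{lemma}\label{lem:fox}
We have $\cat(X)\le\kappa(X)$. If $\cat(X)\le k$ and $k\ne2$, then $\kappa(X)\le k$. Moreover, $\kappa(X)\le1$ if and only if $\pi_1X$ is free.
\end{lemma}

\begin{proof}
A simplicial complex of dimension $k$ is covered by $k+1$ open sets with contractible components, formed from the open stars of the barycentres. Pulling such a cover back along a $2$-connected map gives the first inequality.

Suppose that $\cat(X)\le k$, and put $\pi=\pi_1X$. The universal cover is trivial over each of the $k+1$ open sets. A partition of unity therefore gives an equivariant map from the universal cover to the $(k+1)$-fold join of $\pi$. Hence the classifying map $X\to K(\pi,1)$ factors up to homotopy through a complex of dimension $k$.

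If $k=0$, then $\pi$ is trivial and $\kappa(X)=0$. If $k=1$, then $\pi$ embeds in a free group, so it is free. Whenever $\pi$ is free, $K(\pi,1)$ can be taken to be a finite graph, and the classifying map is $2$-connected. This proves the case $k=1$ and the last assertion.

Let $k\ge3$. Choose a model $B$ of $K(\pi,1)$ whose $2$-skeleton is $X^{(2)}$. By cellular approximation, the classifying map deforms to a map $f\colon X\to B^{(k)}$. The restriction of $f$ to $X^{(2)}$ is homotopic in $B$ to the inclusion, and since $k\ge3$ the homotopy can be pushed into $B^{(k)}$. Choose a finite subcomplex $L\subseteq B^{(k)}$ containing the images of $f$ and of the homotopy. Both $X^{(2)}\to X$ and $X^{(2)}\to L$ are $2$-connected, so $f\colon X\to L$ is $2$-connected.
\end{proof}

\section{Direct categories with one object in each degree}\label{sec:direct}

This section proves the following theorem.

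\begin{theorem}\label{thm:direct}
A connected CW complex $X$ of dimension at most $d<\infty$ is realized by a direct category with objects $0,1,\dots,d$. If $X$ is finite, the category can be taken finite.
\end{theorem}

\begin{lemma}\label{lem:onevertex}
Such an $X$ is homotopy equivalent to the geometric realization of a semi-simplicial set of dimension at most $d$ with exactly one vertex. It can be taken finite if $X$ is finite.
\end{lemma}

\begin{proof}
For $d\le1$, use a point or a wedge of circles. For $d\ge2$, replace $X$ by a simplicial complex $S$ using (T1), order its vertices, and choose a maximal tree $T$. Identify all the vertices of $S$. For each edge $e$ of $T$, add a $2$-simplex whose three faces are all $e$. The added simplices span a wedge of dunce hats, which is contractible. The quotient by this subcomplex is $S/T\simeq S$.
\end{proof}

Fix such a semi-simplicial set, with vertex $v$. Let $P$ be its category of simplices and face inclusions. Then $BP$ is its barycentric subdivision, so $BP\simeq X$. Let $P_i$ be the full subcategory on the simplices of dimension at most $i$. For an $i$-simplex $\sigma$ with $i\ge1$, let $\partial\sigma$ be the presheaf $P(-,\sigma)$ on $P_{i-1}$. The first vertex of $\sigma$ gives a map $\yo(v)\to\partial\sigma$.

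For a functor $\Phi$, we write $\Phi_!$ for the ordinary left Kan extension of presheaves of sets.

\begin{definition}[The categories $D_i$]
We define direct categories $D_i$ with objects $0,\dots,i$, and functors $\Phi\colon P_i\to D_i$ sending each simplex to its dimension. Let $D_0$ be the terminal category. Given $\Phi\colon P_{i-1}\to D_{i-1}$, put
\[
 F_i=\bigvee_{\dim\sigma=i}\Phi_!(\partial\sigma).
\]
The wedge is formed along the maps $\yo(0)\to\Phi_!(\partial\sigma)$ given by the first vertices, and the empty wedge is $\yo(0)$.

The category $D_i$ is obtained from $D_{i-1}$ by adding an object $i$, with $D_i(x,i)=F_i(x)$ for $x<i$, and with no arrow out of $i$ except the identity. The functor $\Phi$ is extended to the arrows $\tau\to\sigma$, where $\dim\tau<\dim\sigma=i$, by the natural maps
\[
 \partial\sigma(\tau)\longrightarrow(\Phi_!\partial\sigma)(\Phi\tau)\longrightarrow F_i(\Phi\tau).
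\]
\end{definition}

The presheaf $\yo(0)$ has just one element, so every map out of it is injective. It follows that each $\Phi_!(\partial\sigma)\to F_i$ is injective, and that $|F_i|$ is the wedge of the spaces $|\Phi_!\partial\sigma|$. If $P$ is finite, then so is each $D_i$.

\begin{lemma}\label{lem:kan}
For every presheaf of sets $A$ on $P_i$, the map $|A|\to|\Phi_!A|$ is an equivalence.
\end{lemma}

\begin{proof}
Regard $\partial\sigma$ as a presheaf on $P_i$ by extending it with empty values, and put $\partial v=\emptyset$. The presheaf $A$ is built by attaching one copy of $\yo(\sigma)$ along $\partial\sigma$ for each element of $A(\sigma)$, in order of increasing dimension.

The functor $\Phi_!$ preserves these pushouts. For $\dim\sigma=m\ge1$, it sends $\partial\sigma\to\yo(\sigma)$ to the injection $\Phi_!(\partial\sigma)\to F_m\to\yo(m)$. The pushouts are therefore homotopy pushouts both before and after applying $\Phi_!$.

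The assertion holds for $\yo(\sigma)$, since both sides are contractible. Induct on the largest dimension in which $A$ has elements. The assertion holds for the boundaries $\partial\sigma$ that occur, and hence for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
We show by induction that $BP_i\to BD_i$ is an equivalence. This is clear for $i=0$. By (P5), $BP_i$ is obtained from $BP_{i-1}$ by attaching a cone on each $|\partial\sigma|$ with $\dim\sigma=i$, and $BD_i$ is obtained from $BD_{i-1}$ by attaching one cone on $|F_i|$. The map in question factors as
\[
 BP_i\longrightarrow BD_{i-1}\cup\bigcup_\sigma\Cone|\Phi_!\partial\sigma|
 \longrightarrow BD_{i-1}\cup\Cone|F_i| .
\]
The first map is an equivalence by the inductive hypothesis and Lemma~\ref{lem:kan}. The second is obtained by pushing out, along $|F_i|\to BD_{i-1}$, the map
\[
 |F_i|\cup\bigcup_\sigma\Cone|\Phi_!\partial\sigma|\longrightarrow\Cone|F_i|
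\]
of spaces under $|F_i|$. Its source is a wedge of cones, so both sides are contractible. Thus the second map is an equivalence as well, and $BD_d\simeq BP\simeq X$.
\end{proof}

\begin{remark}
For the torus with one vertex, three edges and two triangles, the hom-sets $D_2(0,1)$, $D_2(1,2)$ and $D_2(0,2)$ have $4$, $6$ and $17$ elements. The Euler characteristic of the nerve is $3-(4+6+17)+4\cdot6=0$, as it should be.
\end{remark}

\section{Finite presheaves with a prescribed realization}\label{sec:cells}

In this section $C$ is a finite category.

\begin{definition}
To \emph{attach an $n$-cell at $c$} to a presheaf $H$ is to form the homotopy pushout of
\[
 H\longleftarrow\yo(c)\times S^{n-1}\longrightarrow\yo(c)\times D^n,
\]
where the left arrow is given by a map $S^{n-1}\to H(c)$. A \emph{finite cell presheaf} is one obtained from the empty presheaf by attaching finitely many cells.
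\end{definition}

Attaching an $n$-cell to $H$ attaches one $n$-cell to $|H|$, and finitely many $n$-cells to each value of $H$. In particular, the values of a finite cell presheaf have the homotopy types of finite complexes.

\begin{lemma}\label{lem:strict}
A finite cell presheaf is equivalent to a presheaf $H$ of finite simplicial sets. If it has exactly one $0$-cell, located at $c$, we can arrange that $H(x)_0=C(x,c)$ for all $x$.
\end{lemma}

\begin{proof}
We replace the cells one at a time. A $0$-cell at $x$ is added as a summand $\yo(x)$. For an $n$-cell at $x$ with $n\ge1$, use (T3) to represent the attaching map by a simplicial map $S\to H(x)$, where $S$ is a finite simplicial sphere. Let $S'$ be the cone on $S$ with one edge from the apex to $S$ collapsed. It is finite and contractible, it contains $S$, and it has the same vertices as $S$. Form the pushout of $H$ along $\yo(x)\times S\to\yo(x)\times S'$. This is a homotopy pushout and creates no vertices.
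\end{proof}

The next lemma will be used with $q=0$, $1$ and $2$. Its point is that the realization can be prescribed without adding any cells of dimension less than $q$.

\begin{lemma}\label{lem:cells}
Let $q\ge0$, and let $H$ be a finite cell presheaf. If $q\ge1$, assume that every value of $H$ is $(q-1)$-connected. Let $Z$ be obtained from $|H|$ by attaching finitely many cells of dimension at least $q$, and let $Z\to BC$ extend the map $|H|\to BC$.

Then there is a presheaf $H'$, obtained from $H$ by attaching finitely many cells of dimension at least $q$, such that $|H'|\simeq Z$ over $BC$.
\end{lemma}

\begin{proof}
Attaching cells of dimension at least $q$ preserves the hypothesis on the values. We may therefore assume that $Z$ has a single new cell, of dimension $n\ge q$. Deform the map $D^n\to BC$ to a constant map at an object $c$. The attaching map, together with its null-homotopy in $BC$, is then a map
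\[
 g\colon S^{n-1}\longrightarrow F,
\]
where $F$ is the homotopy fibre of $|H|\to BC$ over $c$. If $g$ factors up to homotopy through $H(c)\to F$, we finish by attaching an $n$-cell at $c$. We shall enlarge $H$, without changing $|H|$, until it does.

Let $u\colon x\to x'$ be an arrow of $C$, and let $m\ge q$. Call an \emph{expansion} a homotopy pushout along the map
\begin{equation}\label{eq:expansion}
 \bigl(\yo(x)\times D^m\bigr)\cup^{h}_{\yo(x)\times S^{m-1}}\bigl(\yo(x')\times S^{m-1}\bigr)
 \longrightarrow\yo(x')\times D^m,
\end{equation}
where the source is a homotopy pushout. An expansion attaches an $m$-cell at $x'$ and then an $(m+1)$-cell at $x$. It does not change the realization, because $|\yo(x)|\to|\yo(x')|$ is an equivalence. A map from the source of \eqref{eq:expansion} to $H$ is a homotopy lifting problem for $S^{m-1}\to D^m$ against $u^*\colon H(x')\to H(x)$. The expansion adjoins a solution of that problem.

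Perform an expansion for every such problem, and repeat this countably many times. Let $H^\infty$ be the colimit. Each map $u^*\colon H^\infty(x')\to H^\infty(x)$ has the homotopy lifting property for all $m\ge q$. It also has this property for $m<q$, because its source and target are $(q-1)$-connected. Thus every $u^*$ is an equivalence. Since $|H|\simeq|H^\infty|$ over $BC$, fact (P3) gives $H^\infty(c)\simeq F$.

By compactness, each expansion depends on only finitely many earlier ones. Hence $H^\infty$ is the filtered colimit of its subpresheaves $H''$ obtained from $H$ by finitely many expansions. By compactness again, $g$ factors up to homotopy through some $H''(c)$. Attach an $n$-cell to $H''$ along this factorization to obtain $H'$.
\end{proof}

\section{Three constructions on finite categories}\label{sec:three}

\subsection{Gluing along a finite complex}

\begin{definition}\label{def:glue}
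Let $C$ and $M$ be finite categories, and let $H$ be a presheaf of finite simplicial sets on $C\times M^{\op}$. Choose $N\ge0$ at least as large as the dimension of every value of $H$. The finite category $K(H)$ contains $C$ and $M\times\Delta_{\le N}^{\op}$ as disjoint full subcategories, and has no other objects. There are no arrows from the second subcategory to the first, and
\[
 K(H)\bigl(x,(m,[n])\bigr)=H(x,m)_n .
\]
Composition is given by the functoriality of $H$ and by the simplicial operators.
\end{definition}

\begin{lemma}\label{lem:glue}
The space $BK(H)$ is the homotopy pushout of $BC\leftarrow|H|\to BM$.
\end{lemma}

\begin{proof}
For a simplicial set $S$ of dimension at most $N$, the natural map
\[
 \hocolim_{[n]\in\Delta_{\le N}^{\op}}S_n\longrightarrow\hocolim_{[n]\in\Delta^{\op}}S_n\simeq S
\]
is an equivalence. Indeed, both sides are contractible for $S=\Delta^m$ with $m\le N$, and both send pushouts along injections to homotopy pushouts. The claim follows by induction on the dimension.

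So the realization of $H$, regarded as a presheaf of sets on $C\times M^{\op}\times\Delta_{\le N}$, is $|H|$. Since $B\Delta_{\le N}$ is contractible, the lemma follows from (P5).
\end{proof}

\subsection{Making a category strongly connected}

The following construction adjoins a rectangular ideal of arrows. Fiedorowicz's monoid~\cite{Fie} has an ideal of this kind.

\begin{lemma}\label{lem:close}
Let $K$ be a finite category with objects $c$ and $e$. Suppose that every object has an arrow from $c$ and an arrow to $e$, and that $K(c,e)$ has exactly one element. Then $BK$ is realized by a strongly connected finite category with a base object.
\end{lemma}

\begin{proof}
Define $K'$ by adding an object $z$ to $K$ and putting, for $x,y\in K$,
\begin{gather*}
 K'(x,y)=K(x,y)\sqcup\bigl(K(x,e)\times K(c,y)\bigr),\\
 K'(x,z)=K(x,e),\qquad K'(z,y)=K(c,y),\qquad K'(z,z)=\{\id\}.
\end{gather*}
A pair $(f,a)\in K(x,e)\times K(c,y)$ is the composite of $f\colon x\to z$ and $a\colon z\to y$. Arrows of $K$ act on $f$ by precomposition and on $a$ by postcomposition, and every composite $z\to y\to z$ is the identity. These rules define a finite category. It is strongly connected, and $z$ is a base object.

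Let $j\colon K\to K'$ be the inclusion, and write $\yo'$ for the representable presheaves on $K'$. Let $R$ be the homotopy pushout of
\begin{equation}\label{eq:span}
 \Lan1\longleftarrow\yo'(e)\longrightarrow\yo'(z).
\end{equation}
The left arrow comes from $\yo(e)\to1$, and the right arrow comes from $\id_e\in K'(e,z)$. We compute the values of $R$ using (P2).

At $z$, the functor $K'(z,j-)=K(c,-)$ is representable, and $\yo'(e)(z)=K(c,e)$ is a point. So all three values in \eqref{eq:span} are contractible.

At $x\in K$, put $A=K(x,e)$. The functor $K'(x,j-)$ is the sum of $K(x,-)$ and one copy of $K(c,-)$ for each element of $A$. Therefore \eqref{eq:span} becomes
\[
 \{*\}\sqcup A\longleftarrow A\sqcup A\longrightarrow A .
\]
The left arrow collapses the first summand to $*$ and is the identity on the second. The right arrow is the fold map. The homotopy pushout is a tree, with one path of length two issuing from $*$ for each element of $A$.

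Thus $R\simeq1$. Since $|\yo'(e)|\to|\yo'(z)|$ is an equivalence, we conclude that
\[
 BK\simeq|\Lan1|\simeq|R|\simeq BK'.\qedhere
\]
\end{proof}

\subsection{Merging a strong component into one object}

\begin{lemma}\label{lem:merge}
Let $K$ be a finite category with $m$ strong components, each containing a base object. Then $BK$ is realized by a finite category with $m$ objects.
\end{lemma}

\begin{proof}
Let $S$ be a strong component with base object $s$. For each $x\in S$, choose arrows $i_x\colon s\to x$ and $r_x\colon x\to s$. Necessarily $r_xi_x=\id_s$. Let $T_S$ be the presheaf of sets obtained by amalgamating the presheaves $\yo(x)$, for $x\in S$, along the injections $\yo(i_x)\colon\yo(s)\to\yo(x)$.

By (P1), $|T_S|$ is contractible. Moreover, each $\yo(x)$ with $x\in S$ is a retract of $T_S$. The retraction is the identity on $\yo(x)$, and is $\yo(i_xr_{x'})$ on $\yo(x')$ for $x'\ne x$.

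Let $K^+$ have as objects the representable presheaves and the $m$ presheaves $T_S$, and as arrows all maps of presheaves between them. This is a finite category. The comma categories of the inclusion $K\to K^+$ are the categories of elements of these presheaves, so they are contractible. Hence $BK\simeq BK^+$ by (P4). Every object of $K^+$ is a retract of some $T_S$. By (P4) again, the full subcategory on the objects $T_S$ realizes $BK^+$.
\end{proof}

\section{The proof of the upper bound}\label{sec:upper}

Our goal in this section is the following statement.

\begin{theorem}\label{thm:upper}
If $X$ is a finite connected CW complex with $\kappa(X)\le k$, then $X$ is realized by a finite category with $k+1$ objects.
\end{theorem}

We first treat simply connected complexes. We then cut $X$ into $k+1$ simply connected pieces.

\begin{proposition}[cf.\ \cite{BB}]\label{prop:simply}
Every finite simply connected CW complex is realized by a strongly connected finite category with a base object.
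\end{proposition}

\begin{proof}
By (T2), such a complex is obtained from a point by attaching cells of dimension at least $2$. The point is realized by the terminal category. So let $C$ be a strongly connected finite category with a base object $c$ and with $BC$ simply connected. It suffices to realize the mapping cone of a map $f\colon S^{n-1}\to BC$, where $n\ge2$.

Begin with the presheaf $\yo(c)$. For each object $x$ and each pair of elements of $C(x,c)$, attach a $1$-cell at $x$ joining them. Call the result $H_0$. Its values are connected, since $C(x,c)$ is never empty. Its realization is a finite connected graph.

The map $|H_0|\to BC$ is null-homotopic, so it factors up to homotopy as a constant map $|H_0|\to S^{n-1}$ followed by $f$. By (T2), the sphere is obtained from $|H_0|$ by attaching finitely many cells of dimension at least $1$. Lemma~\ref{lem:cells} with $q=1$ gives a finite cell presheaf $H$ with $|H|\simeq S^{n-1}$ over $BC$, whose only $0$-cell is $\yo(c)$. By Lemma~\ref{lem:strict}, we may take $H$ to be a presheaf of finite simplicial sets with $H(x)_0=C(x,c)$.

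Form $K=K(H)$, taking $M$ to be the terminal category. By Lemma~\ref{lem:glue}, $BK$ is the mapping cone of $f$. Let $e$ be the object $[0]$ of $\Delta_{\le N}^{\op}\subseteq K$. Then $K(x,e)=C(x,c)$ for $x\in C$. In particular, $K(c,e)$ is a single point. Since $C$ and $\Delta_{\le N}^{\op}$ are strongly connected, every object of $K$ has an arrow from $c$ and an arrow to $e$. Lemma~\ref{lem:close} completes the proof.
\end{proof}

\begin{proposition}\label{prop:pieces}
Suppose that $\kappa(X)\le k$. Then there are spaces $X_0,\dots,X_k$, with $X_k\simeq X$, such that:
\begin{itemize}
\item $X_0$ is a finite simply connected complex;
\item for $i\ge1$, the space $X_i$ is the homotopy pushout of a diagram
\[
 X_{i-1}\longleftarrow\Lambda_i\longrightarrow Y_i
\]
in which $\Lambda_i$ is a finite complex and $Y_i$ is a finite simply connected complex.
\end{itemize}
\end{proposition}

\begin{proof}
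By Theorem~\ref{thm:direct}, there is a $2$-connected map $X\to BD$, where $D$ is a finite direct category with objects $0,\dots,k$.

Let $E(x)$ be the $2$-skeleton of the nerve of $x/D$. This defines a finite cell presheaf $E$ on $D$. It has one $n$-cell at $x_0$ for each nondegenerate simplex $x_0\to\dots\to x_n$ of the nerve of $D$ with $n\le2$. The values of $E$ are simply connected, since each $x/D$ has an initial object. So $E\to1$ is objectwise $2$-connected, and $|E|\to BD$ is $2$-connected.

The space $|E|$ is a complex of dimension at most $2$. Hence $|E|\to BD$ lifts up to homotopy to a map $|E|\to X$, and this lift is an isomorphism on fundamental groups. By (T2), $X$ is obtained from $|E|$ by attaching finitely many cells of dimension at least $2$. Lemma~\ref{lem:cells} with $q=2$ now gives a finite cell presheaf $H$ on $D$ with $|H|\simeq X$, all of whose values are simply connected.

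Let $H_i$ agree with $H$ on the objects $0,\dots,i$ and be empty on the others. Let $\partial\yo(i)$ be $\yo(i)$ with the identity removed. Evaluating at each object shows that $H_i$ is the homotopy pushout of
\[
 H_{i-1}\longleftarrow\partial\yo(i)\times H(i)\longrightarrow\yo(i)\times H(i).
\]
Put $X_i=|H_i|$, $Y_i=H(i)$ and $\Lambda_i=|\partial\yo(i)|\times H(i)$. The space $|\partial\yo(i)|$ is a finite complex, being the classifying space of a finite direct category. Finally, $X_0\simeq H(0)$ and $X_k=|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Use the notation of Proposition~\ref{prop:pieces}. We construct finite categories $C_i$ realizing $X_i$, each having $i+1$ strong components and a base object in every component. Proposition~\ref{prop:simply} provides $C_0$.

Suppose that $C_{i-1}$ has been constructed. By Proposition~\ref{prop:simply}, choose a strongly connected finite category $M$, with a base object $c$, that realizes $Y_i$. The two maps out of $\Lambda_i$ give a map
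\[
 \Lambda_i\longrightarrow BC_{i-1}\times BM=B(C_{i-1}\times M^{\op}).
\]
Apply Lemma~\ref{lem:cells} with $q=0$ to the empty presheaf, and then apply Lemma~\ref{lem:strict}. We obtain a presheaf $H$ of finite simplicial sets on $C_{i-1}\times M^{\op}$ with $|H|\simeq\Lambda_i$ over this product.

Put $C_i=K(H)$. By Lemma~\ref{lem:glue}, it realizes $X_i$. Its strong components are those of $C_{i-1}$ together with $M\times\Delta_{\le N}^{\op}$, and the latter has the base object $(c,[0])$.

Applying Lemma~\ref{lem:merge} to $C_k$ proves the theorem.
\end{proof}

\section{The proof of the lower bound}\label{sec:lower}

The lower bound holds for the number of strong components, and therefore for the number of objects.

\begin{theorem}\label{thm:lower}
Let $C$ be a finite category with $k+1$ strong components. If $BC$ is homotopy equivalent to a finite connected CW complex $X$, then $\kappa(X)\le k$.
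\end{theorem}

The idempotent completion of $C$ is again finite and has the same number of strong components. By (P4), it has the same homotopy type. So we assume throughout this section that idempotents split in $C$. Number the strong components $C_0,\dots,C_k$ so that there is no arrow from $C_j$ to $C_i$ when $j>i$.

\begin{lemma}\label{lem:loops}
The group $\pi_1(BC_i)$ is generated by loops that are freely homotopic in $BC_i$ to automorphisms of objects of $C_i$. Consequently every loop in $BC_i$ is null-homotopic in $BC$.
\end{lemma}

\begin{proof}
Fix $x\in C_i$, and choose arrows $p_y\colon x\to y$ and $q_y\colon y\to x$ for every $y\in C_i$. The group $\pi_1(BC_i,x)$ is generated by the elements
\[
 p_{y'}^{-1}fp_y=(q_{y'}p_{y'})^{-1}(q_{y'}fp_y),\qquad f\colon y\to y' .
\]
It is therefore generated by endomorphisms of $x$.

Let $g$ be such an endomorphism. Some positive power $g^n$ is idempotent. Split it as $g^n=sr$, with $s\colon w\to x$ and $rs=\id_w$. Then $w\in C_i$, and $g'=rgs$ satisfies $g'^n=\id_w$ and $sg'=gs$. So the loop $g$ is freely homotopic to the automorphism $g'$.

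The group $G=\operatorname{Aut}(w)$ is finite. By (T4), the map $BG\to BC\simeq X$ is null-homotopic, so $g'$ is null-homotopic in $BC$.
\end{proof}

\begin{lemma}\label{lem:cover}
We have $\cat(X)\le k$.
\end{lemma}

\begin{proof}
Sending $C_i$ to $i$ defines a functor $C\to[k]$, and hence a map $BC\to\Delta^k$. Let $U_i$ be the open set on which the $i$-th barycentric coordinate is positive. These sets cover $BC$. Linear homotopies in the simplices deform $U_i$ onto $BC_i$. By Lemma~\ref{lem:loops}, every loop in $U_i$ is null-homotopic in $BC$.
\end{proof}

In view of Lemma~\ref{lem:fox}, only the case $k=2$ remains. Let $X'$ be the space obtained from $BC$ by attaching a cone on each $BC_i$.

\begin{lemma}\label{lem:torsion}
The map $BC\to X'$ is an isomorphism on $\pi_1$. The group $\pi_2X'$ is generated by the image of $\pi_2BC$ together with elements of finite order.
\end{lemma}

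\begin{proof}
The first assertion follows from Lemma~\ref{lem:loops} and van Kampen's theorem. Let $U\subseteq U'$ be the universal covers of $BC$ and $X'$. Then $U'$ is obtained from $U$ by attaching a cone on every lift of every $BC_i$. This gives an exact sequence
\[
 H_2(U)\longrightarrow H_2(U')\overset{\partial}{\longrightarrow}\bigoplus H_1(BC_i),
\]
with one summand for each lift.

By Lemma~\ref{lem:loops}, each summand is generated by the images of the groups $H_1(BG)$, where $G$ runs over the automorphism groups of the objects of $C_i$. The composite $BG\to BC_i\to U$ is null-homotopic by (T4). A null-homotopy and the attached cone together define a map $\Sigma BG\to U'$. The composite
\[
 H_1(BG)\cong H_2(\Sigma BG)\longrightarrow H_2(U')\overset{\partial}{\longrightarrow}H_1(BC_i)
\]
is, up to sign, the map induced by $BG\to BC_i$. Since $H_1(BG)$ is finite, the torsion subgroup of $H_2(U')$ maps onto the direct sum. The Hurewicz theorem now gives the second assertion.
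\end{proof}

\begin{lemma}\label{lem:three}
If $k=2$, there is a $2$-connected map from $X'$ to a finite complex of dimension at most $2$.
\end{lemma}

\begin{proof}
Apply (P5) first to $C_0$ and $C_1$, and then to the full subcategory that they span and $C_2$. After coning off the strong components, we find that
\[
 X'\simeq\Sigma\Lambda_1\cup\Cone(\Lambda_2).
\]
Here $\Sigma$ is the unreduced suspension, and $\Lambda_1,\Lambda_2$ are classifying spaces of finite categories. In particular, $\Lambda_1$ and $\Lambda_2$ have finitely many components, each with finitely generated fundamental group.

The map $\Lambda_1\to\pi_0\Lambda_1$ is $1$-connected. So the map from $\Sigma\Lambda_1$ to the finite graph $\Gamma=\Sigma\pi_0\Lambda_1$ is $2$-connected.

Each component of $\Lambda_2$ maps to $\Gamma$. Lift this map to the covering graph that corresponds to the image of its fundamental group. That image is finitely generated, so the covering graph is homotopy equivalent to a finite graph. Hence $\Lambda_2\to\Gamma$ factors up to homotopy through a $1$-connected map $\Lambda_2\to\Gamma'$, where $\Gamma'$ is a finite graph. Both of the maps
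\[
 \Sigma\Lambda_1\cup\Cone(\Lambda_2)\longrightarrow\Gamma\cup\Cone(\Lambda_2)\longrightarrow\Gamma\cup\Cone(\Gamma')
\]
are then $2$-connected. The last space is a finite complex of dimension at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $k\ne2$, combine Lemmas~\ref{lem:cover} and~\ref{lem:fox}.

For $k=2$, let $X'\to L$ be the map of Lemma~\ref{lem:three}. The group $\pi_2L$ is torsion-free, because it is a subgroup of the cellular $2$-chains of the universal cover of $L$. By Lemma~\ref{lem:torsion}, the composite $BC\to X'\to L$ is therefore surjective on $\pi_2$. It is also an isomorphism on $\pi_1$, so $\kappa(X)\le2$.
\end{proof}

\section{Conclusion: proof of the main theorem}\label{sec:conclusion}

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
Let $X$ be a finite connected CW complex.
\begin{enumerate}
\item The least number of objects of a finite category realizing $X$ is $\kappa(X)+1$. Here $\kappa(X)=\cat(X)$ if $\cat(X)\ne2$, and $\kappa(X)\in\{2,3\}$ if $\cat(X)=2$.
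\item The least number of objects of a finite direct category realizing $X$ is $d+1$, where $d$ is the least dimension of a finite CW complex homotopy equivalent to $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the upper bound is Theorem~\ref{thm:upper}, the lower bound is Theorem~\ref{thm:lower}, and the comparison with $\cat$ is Lemma~\ref{lem:fox}. In (2), the upper bound is Theorem~\ref{thm:direct}. For the lower bound, the classifying space of a finite direct category with $m$ objects is a finite complex of dimension at most $m-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from the last assertion of Lemma~\ref{lem:fox}.

For (2), the identity map shows that $\kappa\le n$. For both spaces, the classifying map of the fundamental group is nonzero on $H_n(-;\mathbb{Z}/2)$. It therefore cannot factor through a complex of smaller dimension, and $\kappa=n$.

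For (3), we have $\kappa(X)\le d$. Conversely, let $X\to L$ be $2$-connected, with $L$ finite of dimension $k$. If $k\le2$, then $\pi_2L=0$ implies that $L$ is aspherical, so $d\le k$. If $k\ge3$, then $X$ is a homotopy retract of $L$, so $\pi_1X$ has cohomological dimension at most $k$. A group that has a finite classifying space and cohomological dimension at most $k$, where $k\ge3$, has a finite classifying space of dimension at most $k$ \cite[Theorem VIII.7.1]{Brown}. Again $d\le k$.
\end{proof}

\end{document}
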